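\documentclass[letterpaper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxed]{algorithm2e}
\usepackage{hyperref}

\newenvironment{definition}[1][Definition]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\OPT}{\mathit{OPT}}
\DeclareMathOperator*{\avg}{avg}

\title{Blind, Stable, and Balanced:\\ Deterministic Ordinal Algorithms for Metric Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Maximum Weighted Matching when the weights form a hidden metric and the algorithm sees only how each agent ranks the others. Anshelevich and Sekar gave a randomized $1.6$-approximation for this problem, and left open whether any deterministic algorithm beats the factor $2$ of the greedy matching. We answer this question, and show that their guarantee asymptotically needs no randomness at all: we give deterministic polynomial-time algorithms with factor $1.6+o(1)$, and with factor $1.8$ for every even number of agents. Our starting point is a connection to popular matchings. We prove that every strongly dominant matching is a $1.5$-approximation, and that $1.5$ is optimal for deterministic algorithms on the profiles that have such a matching, even with arbitrarily many agents. A general profile has only a half-integral analogue, which we round using a partition that is balanced with respect to all of the rankings at once.
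\end{abstract}

\section{Introduction}
Suppose that a group of agents must be divided into pairs, and that pairing $u$ with $v$ creates value $w(u,v)$. When the values are known, this is the classical \emph{Maximum Weighted Matching} (MWM) problem. Often they are not known, and each agent can only say which partners it likes better than others. Anshelevich and Sekar~\cite{AS} asked how much of the optimum can be secured from such rankings alone. For arbitrary weights, the greedy algorithm obtains half, and no deterministic algorithm does better. For weights that obey the triangle inequality, as when one forms diverse teams from points in a space of skills, they obtained a $1.6$-approximation by combining greedy and random matchings.

\subsubsection*{Ordinal Preferences without Randomness}
That guarantee holds in expectation. It does not tell us that any particular matching is good for all of the weights that could have produced the rankings. This matters when the pairs are formed only once, and the weights are never revealed. For a single matching the best guarantee in~\cite{AS} is the greedy factor $2$, which makes no use of the metric. Improving it is an open problem posed in the conclusion of that paper, and to our knowledge it has remained open since. The only lower bound given there is $1.5$, on an instance with four agents.

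\subsubsection*{Model and Problem Statement}
The input is a set $\cN$ of $N$ agents and a \emph{profile}, which gives for each agent a strict ranking of the others. We write $v\succeq_u v'$ if $v=v'$ or $u$ ranks $v$ above $v'$. The hidden weights are nonnegative and symmetric, with $w(u,u)=0$ and $w(u,v)\le w(u,z)+w(z,v)$. They are \emph{consistent} with the profile, meaning that $v\succeq_u v'$ implies $w(u,v)\ge w(u,v')$. Thus agents prefer distant partners. Let $\OPT$ be the maximum weight of a matching. A matching $M$ is an \emph{$\alpha$-approximation} if $\OPT\le\alpha\, w(M)$ for every consistent metric $w$. An algorithm is \emph{ordinal} if it reads only the profile. We assume that $N$ is even; odd $N$ is treated in Appendix~\ref{app:odd}.

\subsubsection*{Challenges and Techniques}
The greedy algorithm fails when half of the agents sit at one point and the rest are far from it. It may then pair the far agents with each other, and be left with edges of weight zero. The remedy is to pair some far agents with near ones. Choosing these agents at random loses an average share of the greedy edges. A deterministic algorithm has no such protection, because the adversary picks the metric after seeing the matching, and can make exactly the discarded edges heavy. For the same reason we cannot derandomize by conditional expectations over the weights: there is no known objective to condition on.

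We let a stability condition decide which agents are far. We compute a stable partition of an auxiliary roommates instance. It splits the agents into two sides and comes with a dual solution for MWM, in which every edge of the partition pays for its endpoints at rate $3/2$. The only obstacle is that the partition may contain odd cycles, each of which leaves one agent uncovered. No ordinal test tells us which agent is the right one to leave out. We therefore use several choices in fixed proportions, and assign them so that they look random to every agent's ranking. The dual solution lets us express the remaining losses through \emph{average} distances between cycles, and the adversary cannot manipulate those.

\subsection*{Our Contributions}
\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Setting} & \textbf{Previous}~\cite{AS} & \textbf{Our Results} & \textbf{Lower Bound}\\
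\hline
MWM, $N\to\infty$ & $2$ & $1.6+o(1)$ & $1.5-o(1)$\\
\hline
MWM, every even $N$ & $2$ & $1.8$ & $1.5$\\
\hline
MWM, a strongly dominant matching exists & $2$ & $1.5$ & $1.5$\\
\hline
\end{tabular}
\caption{Approximation factors of deterministic ordinal algorithms. The lower bound was previously known only for $N=4$. The randomized algorithm of~\cite{AS} has factor $1.6$.}
\label{tab}
\end{table}

Table~\ref{tab} lists our results. The main one is a deterministic, ordinal, polynomial-time algorithm with factor
\[
\frac85+O\big(N^{-1/3}\sqrt{\log N}\big)
\]
on every profile (Theorem~\ref{thm:main}). A simpler algorithm has factor $\min\{\frac95,\ \frac32+\frac{3t}{2N}\}$, where $t$ is the number of odd cycles in the stable partition (Theorem~\ref{thm:pair}).

We also prove that no deterministic algorithm beats $3/2$ for any $N$ divisible by four (Theorem~\ref{thm:lower}). This determines the optimal factor exactly on the profiles that have a strongly dominant matching (Theorem~\ref{thm:dominant}), and asymptotically on those with $t=o(N)$. We do not close the gap for general profiles: as $N\to\infty$, the optimal deterministic factor lies between $1.5$ and $1.6$.

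\subsection*{Related Work}
The closest work is~\cite{AS}. We take from it the model, undominated edges, the idea of bounding the optimum by routing its edges through a common agent, and the four-agent example underlying our lower bound. Subsequent papers considered truthful mechanisms~\cite{AS2}, bipartite matching~\cite{AZ}, and ordinal greedy algorithms for other graph problems~\cite{AA}. Metric \emph{minimum-cost} matching behaves differently, as no constant factor is possible~\cite{ACR}. See~\cite{CHHHR} for recent upper bounds on that problem, and~\cite{HO} for a derandomization that loses a polylogarithmic factor.

\medskip\noindent\textbf{Stable and Popular Matchings.} Stable partitions are due to Tan~\cite{Tan}, building on Irving~\cite{Irving}. The two-sided structure we use originates in the work of Huang and Kavitha~\cite{HK} and Kavitha~\cite{Kav} on large popular matchings. Faenza, Kavitha, Powers and Zhang~\cite{FKPZ} defined strongly dominant matchings in general graphs, and found them by replacing each edge with two opposite arcs. Cs\'aji~\cite{Csaji} combined such duplication with Tan's algorithm to obtain half-integral solutions. Lemma~\ref{lem:exist} is this known construction in our notation. Those papers concern popularity and cardinality. What is new here is that the structure certifies hidden metric weight, together with the rounding and the lower bound.

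\section{Framework for Deterministic Ordinal Algorithms}
In this section we develop two subroutines and then prove the lower bound. All of our upper bounds on the optimum take the following form.

\begin{definition}{(Cover)}
A function $y:\cN\to\mathbb{R}_{\ge0}$ is a cover if $y(u)+y(v)\ge w(u,v)$ for all $u\ne v$. Every cover satisfies $\OPT\le\sum_u y(u)$.
\end{definition}

Covers depend on $w$. They appear only in the analysis.

\subsection{Fundamental Subroutine: Dominant Partitions}

\begin{definition}{(Dominant Partition)}
A dominant partition consists of a split of $\cN$ into two sides $A$ and $B$, and a permutation $\sigma$ of $\cN$ without fixed points, such that:
\begin{description}
\item[(D1)] $\sigma(A)\subseteq B$;
\item[(D2)] $\sigma(b)\succeq_b b'$ for all distinct $b,b'\in B$;
\item[(D3)] for all $a\in A$ and $b\in B$, either $\sigma(a)\succeq_a b$ or $\sigma(b)\succeq_b a$;
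\item[(D4)] if $u$ and $v=\sigma(u)$ are on different sides, then $u\succeq_v\sigma(v)$.
\end{description}
\end{definition}

One should think of $A$ as the far agents and of $B$ as the near ones. When $\sigma$ is a perfect matching between $A$ and $B$, these conditions say precisely that it is \emph{strongly dominant}. Whether such a matching exists can be decided, and one can be found, in linear time~\cite{FKPZ}. For example, if everybody ranks the agents in the order $1,\dots,N$, then matching $i$ with $i+N/2$ is strongly dominant.

Existence in general follows from Tan's theorem. The version with parallel edges is known~\cite{CF,Csaji}, and Appendix~\ref{app:tan} includes a proof for convenience.

\begin{theorem}[Tan~\cite{Tan}]\label{thm:tan}
Let each vertex of a loopless multigraph strictly rank its incident edges. In polynomial time one can find a vertex set $U$, and for each $v\in U$ an incident edge $e(v)$ with other endpoint $\sigma(v)$, such that $\sigma$ is a permutation of $U$ and:
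\begin{description}
\item[(T1)] $\sigma(v)$ weakly prefers $e(v)$ to $e(\sigma(v))$, for every $v\in U$;
\item[(T2)] every edge $g$ has an endpoint $v\in U$ that weakly prefers $e(v)$ to $g$.
\end{description}
\end{theorem}

\begin{lemma}\label{lem:exist}
Every profile has a dominant partition, which can be found in polynomial time.
\end{lemma}
\begin{proof}
Join each pair of agents by two opposite arcs. Each agent ranks all incoming arcs above all outgoing arcs, and orders each group by its ranking of the other endpoints. Apply Theorem~\ref{thm:tan}. Let $A$ be the set of $v\in U$ for which $e(v)$ is incoming at $v$, and let $B=U\setminus A$.

If $a\in A$, then $e(a)$ is outgoing at $\sigma(a)$. By (T1), so is $e(\sigma(a))$. This proves (D1). If some $v$ were outside $U$, then (T2) for the arcs leaving $v$ would place every other agent in $A$, contradicting (D1). So $U=\cN$.

Agent $b'\in B$ strictly prefers the arc $b\to b'$ to $e(b')$, so (T2) for this arc gives (D2). Condition (D3) is (T2) for the arc $b\to a$. Finally, if $u$ and $v=\sigma(u)$ are on different sides, then $e(u)$ and $e(v)$ are both incoming or both outgoing at $v$, and (T1) gives (D4).
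\end{proof}

Fix a dominant partition and a consistent metric. We call $(u,\sigma(u))$ a \emph{cycle edge}, and write
\[
m(u)=w(u,\sigma(u)),\qquad \mu=\min_{b\in B}m(b).
\]
Let $z_0\in B$ satisfy $m(z_0)=\mu$.

\begin{lemma}\label{lem:basic}
For all $a\in A$, $b,b'\in B$ and $u\in\cN$:
\begin{enumerate}
\item $w(b,b')\le\min\{m(b),m(b')\}$ and $w(a,b)\le\max\{m(a),m(b)\}$.
\item $m(\sigma(u))\le m(u)$ if $u$ and $\sigma(u)$ are on different sides, and $m(\sigma(u))\ge m(u)$ if both are in $B$.
\item $m(u)\ge\mu$ and $w(b,b')\le2\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 restates (D2) and (D3). Part 2 follows from (D4) and from part 1, respectively. For part 3, note that $m(a)\ge m(\sigma(a))\ge\mu$, and that all of $B$ is within distance $\mu$ of $z_0$.
\end{proof}

The next lemma is the link between stability and weight. For $a\in A$ and $b\in B$, define
\[
y(a)=\bar y(a)=m(a),\qquad
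y(b)=\tfrac12\min_{z\in B}\big(m(z)+w(z,b)\big),\qquad
\bar y(b)=\min\{\tfrac12m(b),\,\mu\}.
\]

\begin{lemma}\label{lem:cover}
Both $y$ and $\bar y$ are covers, and $y\le\bar y$. Moreover, $\bar y(u)+\bar y(\sigma(u))\le\frac32m(u)$ for every agent $u$.
\end{lemma}
\begin{proof}
The choices $z=b$ and $z=z_0$ show that $y(b)\le\bar y(b)$. So it suffices to check that $y$ is a cover. We use Lemma~\ref{lem:basic} throughout, and let $z$ attain the minimum in $y(b)$.

\emph{Two agents $b,b'\in B$.} We have $w(b,b')\le w(b,z)+m(z)=2y(b)$. Symmetrically $w(b,b')\le2y(b')$. Average the two bounds.

\emph{Agents $a\in A$ and $b\in B$.} If $m(z)\le m(a)$, then $w(a,b)\le m(a)+w(z,b)\le m(a)+y(b)$, since $w(z,b)\le m(z)$. Otherwise $w(a,b)\le m(z)+w(z,b)=2y(b)$. Going through $z_0$ also gives $w(a,b)\le m(a)+\mu\le2m(a)$, and we average these two bounds.

\emph{Two agents $a,a'\in A$.} Suppose that $m(a)\le m(a')$. Then $m(\sigma(a))\le m(a')$, and so $w(\sigma(a),a')\le m(a')$. Hence $w(a,a')\le m(a)+m(a')$.

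For the last statement, suppose first that $u$ and $\sigma(u)$ are on different sides. Then $m(\sigma(u))\le m(u)$, so one term is at most $m(u)$ and the other is at most $m(u)/2$. If both agents are in $B$, the sum is at most $m(u)/2+\mu\le\frac32m(u)$.
\end{proof}

\begin{theorem}\label{thm:dominant}
If $\sigma$ has no odd cycle, then taking alternate edges of each cycle gives a $\frac32$-approximation. In particular, every strongly dominant matching is a $\frac32$-approximation.
\end{theorem}
\begin{proof}
The matching is perfect and consists of cycle edges. Sum the last inequality of Lemma~\ref{lem:cover} over its edges.
\end{proof}

\subsection{Fundamental Subroutine: Balanced Picking}
Our second subroutine imitates a random bipartite matching. Let $I$ be an index set of size $qs$, and let $(a_i)_{i\in I}$ and $(x_i)_{i\in I}$ be two lists consisting of $2qs$ distinct agents. Below, $(u_i)$ stands for either list.

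\begin{definition}{(Balanced Classes)}
A partition of $I$ into $q$ classes of size $s$ is $\eta$-balanced if
\begin{equation}\label{eq:bal}
\Big|\avg_{i\in J}\phi(w(v,u_i))-\avg_{i\in I}\phi(w(v,u_i))\Big|\le\eta L
\end{equation}
for both lists, every class $J$, every agent $v$, every consistent $w$, and every nondecreasing $\phi:[0,\infty)\to[0,L]$. The same inequality then holds for nonempty unions of classes.
\end{definition}

\begin{lemma}\label{lem:balance}
For $N\ge5$, an $\eta$-balanced partition with $\eta=O(\sqrt{(\log N)/s})$ can be computed deterministically from the profile in polynomial time.
\end{lemma}
\begin{proof}
Let each agent rank itself last. For each agent $v$, each prefix of its ranking, and each list, let $S$ be the set of $i$ for which $u_i$ is in that prefix. There are at most $2N^2$ such sets. We find classes with $\big||S\cap J|-|S|/q\big|\le\Delta:=\lceil\sqrt{2s\ln N}\,\rceil$ for all $S$ and $J$. This gives \eqref{eq:bal} with $\eta=\Delta/s$. Indeed, $\{i:\phi(w(v,u_i))>\lambda\}$ is one of our sets, or is empty, and we can integrate over $\lambda\in[0,L]$.

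The construction is a standard one (cf.~\cite{Rag}). Split $I$ into $s$ groups of size $q$, and assign each group to the $q$ classes by an independent, uniformly random cyclic shift. Then $|S\cap J|$ is a sum of $s$ independent Bernoulli variables with total mean $|S|/q$. By Hoeffding's inequality, each of the at most $2N^3$ constraints fails with probability at most $2N^{-4}$. So the expected number of failures is below one. Fix the shifts one at a time without increasing this conditional expectation. It can be computed exactly by dynamic programming, since each count remains a sum of independent Bernoulli variables.
\end{proof}

Let $J$ and $J'$ be disjoint unions of $\ell$ classes each. We say that $(u_i)_{i\in J}$ \emph{picks from} $J'$ to mean the following procedure. The agents $u_i$ take turns, one class of $J$ after another, and each is matched to its favorite still available agent in $\{x_j:j\in J'\}$. Let $c_i$ be the weight of the edge picked by $u_i$.

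\begin{lemma}\label{lem:pick}
If the classes are $\eta$-balanced, then for every nondecreasing $\phi:[0,\infty)\to[0,L]$,
\[
\avg_{i\in J}\phi(c_i)\ \ge\ \avg_{i,j\in I}\phi(w(u_i,x_j))-(2\eta+1/\ell)L.
\]
\end{lemma}
\begin{proof}
Put $F(j)=\avg_{i\in I}\phi(w(u_i,x_j))$. Let $J_1,\dots,J_\ell$ be the classes of $J$ in order, and let $J'_r$ index the $s$ agents picked by $J_r$. For $i\in J_r$ and $j\in J'_{r+1}$, agent $x_j$ was available to $u_i$, so $c_i\ge w(u_i,x_j)$. By \eqref{eq:bal} with $v=x_j$, we get $\avg_{i\in J_r}\phi(c_i)\ge F(j)-\eta L$. Average over $j\in J'_{r+1}$, sum over $r<\ell$, and divide by $\ell$. Only $J'_1$ is missing from the right side, so
\[
\avg_{i\in J}\phi(c_i)\ge\avg_{j\in J'}F(j)-L/\ell-\eta L .
\]
Finally, \eqref{eq:bal} with $v=u_i$ for each $i\in I$ gives $\avg_{j\in J'}F(j)\ge\avg_{j\in I}F(j)-\eta L$.
\end{proof}

\subsection{Lower Bound Example for Deterministic Matchings}
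We now show that Theorem~\ref{thm:dominant} cannot be improved. The profile consists of many four-agent groups similar to the example in~\cite{AS}. The weights are chosen so that each group can be attacked separately within one metric.

\begin{theorem}\label{thm:lower}
For every $N$ divisible by four, there is a profile that has a strongly dominant matching and on which no matching has an approximation factor below $\frac32$. For other even $N$, the same holds with $\frac32-\frac1N$.
\end{theorem}
\begin{proof}
Form $N/4$ groups, each with two \emph{far} agents $f,f'$ and two \emph{near} agents $g,g'$. The rankings are as follows, with unspecified orders arbitrary.
\[
\begin{array}{llll}
f: & f',\ g,\ \text{the rest}; \qquad & g: & f,\ \text{other far agents},\ g',\ \text{other near agents};\\
f': & f,\ g',\ \text{the rest}; & g': & f',\ \text{other far agents},\ g,\ \text{other near agents}.
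\end{array}
\]
The edges $fg$ and $f'g'$ give every near agent its first choice. They form a strongly dominant matching whose side $A$ is the set of far agents.

Let $M$ be any matching, which we may assume to be perfect. Start with weight $1$ between near agents and weight $2$ on all other pairs. Then raise the following weights in each group.
\begin{enumerate}
\item If $M$ contains neither $ff'$ nor $gg'$, set $w(f,f')=4$ and $w(g,g')=2$.
\item Otherwise, set $w(f,f')=w(f,g)=w(f',g')=3$. In this case $M$ contains neither $fg$ nor $f'g'$.
\end{enumerate}
These weights are consistent with the rankings. Far--far, far--near and near--near pairs have weight at most $4$, $3$ and $2$, respectively. Any two-edge path between such a pair has at least that weight, so $w$ is a metric.

Each group contains a matching of weight $6$, and hence $\OPT\ge3N/2$. In $M$, the three kinds of pairs have weight at most $3$, $2$ and $1$. Charging $3/2$ to each far agent and $1/2$ to each near agent gives $w(M)\le N$.

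If $N\equiv2\pmod4$, add one more far agent, and one more near agent who ranks it first and ranks all far agents above all near agents. Leave their weights unraised. Then $w(M)\le N$ and $\OPT\ge3N/2-1$.
\end{proof}

\section{Deterministic Ordinal Matching Algorithms}
It remains to deal with odd cycles. Let $t$ be their number, which is even and at most $N/3$. For an agent $u$ on an odd cycle $C$, let $M_C(u)$ be the perfect matching of $C\setminus\{u\}$ by cycle edges. Both of our algorithms use alternate edges of every even cycle, and some $M_C(u)$ for every odd cycle. Their output therefore contains $(N-t)/2$ cycle edges, and
\begin{equation}\label{eq:mu}
w(M)\ge N\mu/3 .
\end{equation}

Call an odd cycle \emph{pure} if it lies in $B$, and \emph{mixed} otherwise. On a pure cycle $m$ is constant, by Lemma~\ref{lem:basic}, and we name any agent $x$ and put $h=\sigma(x)$. A mixed cycle cannot alternate between the sides, so it has three consecutive agents
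\[
a\in A,\qquad x=\sigma(a)\in B,\qquad h=\sigma(x)\in B,
\]
which we fix. In both cases let $p=m(x)=w(x,h)$. Lemma~\ref{lem:basic} gives
\begin{equation}\label{eq:p}
\mu\le p\le2\mu,\qquad m(h)\ge p,\qquad m(\sigma^{-1}(x))\ge p .
\end{equation}

\subsection{Pairing the Odd Cycles}
Following~\cite{AS}, an edge is \emph{undominated} in an edge set if it is at least as heavy as every edge of the set that shares an endpoint with it. To find one from the rankings, move repeatedly from an agent to its favorite neighbor until an agent repeats. Weights never decrease along this walk. So all edges of the resulting closed walk have equal weight, and they are undominated.

\begin{algorithm}[htbp]
Compute a dominant partition, and add alternate edges of each even cycle to $M$\;
Pair up the odd cycles arbitrarily\;
\ForEach{pair $C,C'$, with named agents $x,h$ and $x',h'$}{
find an undominated edge $(u,u')$ among the four edges $\{x,h\}\times\{x',h'\}$\;
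add $(u,u')$, $M_C(u)$ and $M_{C'}(u')$ to $M$\;}
\caption{Pairing Algorithm}\label{alg:pair}
\end{algorithm}

\begin{theorem}\label{thm:pair}
Algorithm~\ref{alg:pair} returns a $\min\{\frac95,\ \frac32+\frac{3t}{2N}\}$-approximation.
\end{theorem}
\begin{proof}
Consider a pair $C,C'$, and let $c=w(u,u')$. Both $x'$ and $h'$ are within distance $c$ of $u$. Hence $p'\le2c$, and choosing $z=x'$ in the definition of $y$ gives $y(u)\le(p'+c)/2$. The symmetric statements hold for $u'$, and in particular $c\ge(p+p')/4$. Thus the excess $E=y(u)+y(u')-\frac32c$ satisfies
\[
E\le\tfrac12(p+p')-\tfrac12c\le\tfrac38(p+p')\qquad\text{and}\qquad E\le2\mu-\tfrac38(p+p').
\]
Averaging gives $E\le\mu$. By Lemma~\ref{lem:cover}, $\OPT\le\frac32w(M)+\sum E$, where the sum is over the $t/2$ pairs. With \eqref{eq:mu}, this proves the second bound.

The matching $M_C(x)$ contains $(h,\sigma(h))$, and $M_C(h)$ contains $(\sigma^{-1}(x),x)$. By \eqref{eq:p}, either has weight at least $p$. So the edges of $M$ inside $C\cup C'$ weigh at least $p+p'+c\ge\frac54(p+p')$, and $E$ is at most $\frac3{10}$ of this. The first bound follows.
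\end{proof}

\subsection{Mixing the Choices}
A mixed cycle can also leave out $a$ and keep the edge $(x,h)$. This is the better choice when $a$ is far from $B$, or when the agents $x$ of different cycles are close together. Leaving out $x$ is better when those agents are spread apart. Algorithm~\ref{alg:main} does both, in proportions for which the gains and losses cancel. We write $a_i,x_i,h_i,p_i$ for the data of the cycle $C_i$.

\begin{algorithm}[htbp]
Compute a dominant partition, and add alternate edges of each even cycle to $M$\;
Let $\kappa=\lceil N^{1/3}\rceil$ and $q=42\kappa$. Let $I$ index $qs$ mixed cycles, with $s\ge0$ as large as possible\;
For each odd cycle $C$ outside $I$, add $M_C(x)$ to $M$. Match the agents $x$ of these cycles to each other arbitrarily\;
\If{$s\ge1$}{
split $I$ into $q$ balanced classes for the lists $(a_i)$ and $(x_i)$, using Lemma~\ref{lem:balance}\;
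group the classes into sets $Q,Q',R,R'$ of $16\kappa,16\kappa,5\kappa,5\kappa$ classes\;
add $M_{C_i}(a_i)$ to $M$ for $i\in Q$, and add $M_{C_i}(x_i)$ for $i\in I\setminus Q$\;
let $(a_i)_{i\in Q}$ pick from $Q'$, let $(x_i)_{i\in R}$ pick from $R'$, and add the picked edges to $M$\;}
\caption{$(1.6+o(1))$-Approximation Algorithm for Maximum Weighted Matching}\label{alg:main}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every profile, Algorithm~\ref{alg:main} runs in deterministic polynomial time and returns a $\big(\frac85+O(N^{-1/3}\sqrt{\log N})\big)$-approximation.
\end{theorem}

The cover $\bar y$ overpays for an agent $a\in A$ that is near $B$ but happens to have a heavy cycle edge. We first correct this. For a \emph{center} $z\in B$, define
\[
y_z(b)=\bar y(b),\qquad
y_z(a)=\min\Big\{m(a),\ \max\big\{D-\mu,\ \tfrac12D,\ m(a)-\tfrac12\mu\big\}\Big\},
\]
where $D=D(a)=w(a,z)+m(z)$.

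\begin{lemma}\label{lem:center}
For every $z\in B$, the function $y_z$ is a cover.
\end{lemma}
\begin{proof}
Since $\bar y$ is a cover, we need only check pairs containing an agent $a$ with $y_z(a)<m(a)$. For such an agent, $y_z(a)$ is at least each of the three terms in the maximum.

Let $b\in B$. If $w(a,b)\le m(a)$, use $y_z(a)\ge m(a)-\mu/2$ and $y_z(b)\ge\mu/2$. Otherwise $w(a,b)\le m(b)$ by Lemma~\ref{lem:basic}, and $w(a,b)\le D$ by going through $z$. If $y_z(b)=\mu$, use $y_z(a)\ge D-\mu$. If $y_z(b)=m(b)/2$, use $y_z(a)\ge D/2$.

Let $a'\in A$, and note that $y_z(a)\ge w(a,z)+m(z)-\mu\ge w(a,z)$. If $y_z(a')<m(a')$, then likewise $y_z(a')\ge w(a',z)$, and the triangle inequality suffices. Otherwise,
\[
w(a,a')\le w(a,z)+\max\{m(z),m(a')\}\le w(a,z)+m(z)-\mu+m(a')\le y_z(a)+y_z(a').\qedhere
\]
\end{proof}

The roles of the cycles will be independent only on average, so we need bounds on $y_z$ that are linear in the distances to $z$.

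\begin{lemma}\label{lem:linear}
Let $a,x$ be the named agents of a mixed cycle, and let $z\in B$. Put $r=w(a,z)$, $d=w(x,z)$ and $\pi=m(z)$. Then
\begin{align}
y_z(a)&\le r+\tfrac12(d+\pi-\mu),\label{eq:lin1}\\
y_z(a)&\le\tfrac35m(a)+\tfrac25(r+\pi-\mu).\label{eq:lin2}
\end{align}
\end{lemma}
\begin{proof}
We have $\mu\le m(a)\le r+d$, $d\le\pi$ and $D=r+\pi$. Consider which term attains the maximum in the definition of $y_z(a)$.
\begin{enumerate}
\item If it is $D-\mu$, then $y_z(a)$ is at most both $m(a)\le r+d$ and $r+\pi-\mu$. The two claims are convex combinations of these bounds.
\item If it is $D/2$, then \eqref{eq:lin1} follows from $\mu\le r+d$. In this case $D\le2\mu$, so $\frac12D\le\frac35\mu+\frac25(D-\mu)$, which gives \eqref{eq:lin2}.
\item If it is $m(a)-\mu/2$, then \eqref{eq:lin1} follows from $m(a)\le r+d$ and $d\le\pi$, and \eqref{eq:lin2} follows from $m(a)\le D$.\qedhere
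\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The number of odd cycles outside $I$ is even, so the output is a perfect matching. The running time follows from Lemmas~\ref{lem:exist} and~\ref{lem:balance}. For the approximation factor, we bound each cycle's share of $\frac85w(M)-\OPT$ for a fixed center, and then average over centers.

Fix $z\in B$. Credit each cycle of $\sigma$ with $\frac85$ times the weight of its cycle edges in $M$. For $i\in Q\cup R$, also credit $C_i$ with $\frac85c_i$, where $c_i$ is the weight of the edge that its agent picked. The \emph{surplus} of a cycle is its credit minus the sum of $y_z$ over its agents. No edge is credited twice, so by Lemma~\ref{lem:center},
\begin{equation}\label{eq:surplus}
\tfrac85w(M)-\OPT\ \ge\ \text{the total surplus of all cycles}.
\end{equation}
As $y_z\le\bar y$, Lemma~\ref{lem:cover} shows that the credit of any cycle edge in $M$ pays for both of its endpoints. We may therefore disregard such an edge, together with its endpoints, when bounding a surplus from below.

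\medskip\noindent\textbf{Cycles outside $I$.} Even cycles have nonnegative surplus. On a pure odd cycle, every cycle edge has weight $p$ and every agent has $y_z\le p/2$. One edge and the omitted agent contribute at least $\frac85p-\frac32p\ge0$. A mixed cycle outside $I$ has surplus at least $-y_z(x)\ge-\mu$, and there are fewer than $q$ of these. If $s=0$, the theorem now follows from \eqref{eq:mu} and \eqref{eq:surplus}. So assume that $s\ge1$.

\medskip\noindent\textbf{Cycles in $I$.} Write $S_i$ for the surplus of $C_i$, and let $r_i=w(a_i,z)$, $d_i=w(x_i,z)$ and $\pi=m(z)$. The distances $r_i$ may be much larger than $\mu$, so we truncate them. Let $[\rho]_k=\min\{\rho,k\mu\}$.

\begin{claim}\label{clm:surplus}
For $i\in I\setminus Q$, setting $c_i=0$ if $i\notin R$, we have
\begin{equation}\label{eq:notQ}
S_i\ \ge\ \tfrac85c_i-\tfrac{24}{65}\big([r_i]_2+\pi-\mu\big)-\tfrac4{65}\mu .
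\end{equation}
For $i\in Q$, we have
\begin{equation}\label{eq:Q}
S_i\ \ge\ \tfrac{11}{10}p_i-\mu-\tfrac12(d_i+\pi-\mu)+\tfrac35[r_i]_2+\tfrac85\big([c_i]_6-[r_i]_6\big).
\end{equation}
\end{claim}
\begin{proof}
We drop the index $i$. If $i\notin Q$, then $M_C(x)$ contains the edge $(b,a)$, where $b=\sigma^{-1}(a)\in B$. Its weight is $m(b)\ge m(a)\ge p$. Using $y_z(b)\le m(b)/2$ and $y_z(x)\le p/2$, we get
\[
S-\tfrac85c\ \ge\ W:=\tfrac{11}{10}m(a)-y_z(a)-\tfrac12p .
\]
Since $y_z(a)\le m(a)$ and $p\le m(a)$, we have $W\ge-\frac25p\ge-\frac45\mu$. Also $W\ge\frac35m(a)-y_z(a)\ge-\frac25(r+\pi-\mu)$ by \eqref{eq:lin2}. As $\pi\ge\mu$, these two bounds together give $W\ge-\frac25([r]_2+\pi-\mu)$. Adding $\frac{12}{13}$ of this inequality to $\frac1{13}$ of $W\ge-\frac45\mu$ proves \eqref{eq:notQ}.

If $i\in Q$, then $M_C(a)$ contains $(x,h)$. Using $y_z(x)\le p/2$, $y_z(h)\le\mu$ and \eqref{eq:lin1}, we get
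\[
S\ \ge\ \tfrac{11}{10}p-\mu-\tfrac12(d+\pi-\mu)+\tfrac85c-r .
\]
It remains to show that $\frac85c-r\ge\frac35[r]_2+\frac85([c]_6-[r]_6)$. This is immediate if $r\le6\mu$. If $r>6\mu$, it is equivalent to $\frac85K\ge r+\frac65\mu$, where $K=\max\{c,6\mu\}$. The agent picked by $a$ lies in $B$, so it is within distance $2\mu$ of $z$, and $r\le K+2\mu$. The inequality follows because $\frac35K\ge\frac{18}5\mu\ge2\mu+\frac65\mu$.
\end{proof}

\noindent\textbf{Averaging over centers.} Now take $z=x_j$, so that $\pi=p_j$, and average over $j\in Q$. Put $\varepsilon=\eta+1/\kappa$, where the classes are $\eta$-balanced, and define
\[
\bar p=\avg_{j\in Q}p_j,\qquad
\bar d=\avg_{i,j\in I}w(x_i,x_j),\qquad
\bar r_k=\avg_{i,j\in I}[w(a_i,x_j)]_k\quad(k=2,6).
\]
Let $J$ be any nonempty union of classes. Apply \eqref{eq:bal} once with $v=x_j$, and once with $v=a_i$ or $v=x_i$. It follows that the averages of $[r_i]_k$ and $d_i$ over $i\in J$ and $j\in Q$ are within $O(\eta\mu)$ of $\bar r_k$ and $\bar d$. Here we use that distances within $B$ are at most $2\mu$, so they equal their truncations. Lemma~\ref{lem:pick} gives
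\[
\avg_{i\in Q}[c_i]_6\ge\bar r_6-O(\varepsilon\mu),\qquad
\avg_{i\in R}c_i\ge\bar d-O(\varepsilon\mu).
\]
In particular, the last term of \eqref{eq:Q} is at least $-O(\varepsilon\mu)$ on average.

The sets $I\setminus Q$, $R$ and $Q$ have sizes $26\kappa s$, $5\kappa s$ and $16\kappa s$. Summing Claim~\ref{clm:surplus}, we obtain
\begin{align*}
\frac1{\kappa s}\avg_{j\in Q}\sum_{i\in I}S_i\ \ge\ {}&8\bar d-\tfrac{48}5(\bar r_2+\bar p-\mu)-\tfrac85\mu\\
&+\tfrac{88}5\bar p-16\mu-8(\bar d+\bar p-\mu)+\tfrac{48}5\bar r_2-O(\varepsilon\mu).
\end{align*}
The coefficients of $\bar d$, $\bar r_2$, $\bar p$ and $\mu$ in the explicit terms all cancel, leaving $-O(\varepsilon\mu)$. Inequality \eqref{eq:surplus} holds for every center, and hence
\[
\OPT\le\tfrac85w(M)+O(\varepsilon\kappa s+q)\,\mu .
\]
Since $s\le N^{2/3}$, we have $\varepsilon\kappa s=O(\kappa\sqrt{s\log N}+s)=O(N^{2/3}\sqrt{\log N})$. Applying \eqref{eq:mu} completes the proof.
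\end{proof}

The guarantees of Theorems~\ref{thm:pair} and~\ref{thm:main} depend only on $N$ and $t$. A single algorithm can therefore compute the dominant partition and then continue with whichever is better.

\section{Matching as a Black-Box for Clustering}
In Max $k$-Sum, the agents are divided into $k$ clusters of equal size so as to maximize the total weight inside the clusters. The deterministic ordinal factor in~\cite{AS} is $4$. The reduction given there turns our results into better factors.

\begin{corollary}
If $N/k$ is even, Max $k$-Sum has deterministic ordinal algorithms with factors $3.6$ and $3.2+o(1)$.
\end{corollary}
\begin{proof}
We recall the argument of~\cite{AS}. Let $n=N/k$, and form clusters by grouping the edges of an $\alpha$-approximate perfect matching $M$. Sum $w(u,v)\le w(u,z)+w(z,v)$ over all $(u,v)\in M$ and all $z$ in their cluster. This shows that the clustering has weight at least $\frac n2w(M)$. The edges inside the clusters of any other clustering split into $n-1$ perfect matchings, so they weigh at most $n\alpha\,w(M)$. The factor is thus $2\alpha$.
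\end{proof}

\section{Conclusion}
The triangle inequality helps deterministic ordinal algorithms as well as randomized ones. From rankings alone, one can name a single matching that is within a factor $1.6+o(1)$ of the optimum for every consistent metric. When a strongly dominant matching exists, the right factor is exactly $1.5$.

The remaining gap comes entirely from the odd cycles of a dominant partition. We do not know whether they can be rounded without loss, or whether they force a lower bound above $1.5$. It would also be interesting to obtain the factor $1.6$ for small $N$, and to see whether dominant partitions give better algorithms for Densest $k$-Subgraph and Max TSP.

\begin{thebibliography}{99}
\bibitem{AA} B. Abramowitz and E. Anshelevich. Utilitarians without utilities: Maximizing social welfare for graph problems using only ordinal preferences. In \emph{AAAI}, 2018.
\bibitem{ACR} N. Anari, M. Charikar, and P. Ramakrishnan. Distortion in metric matching with ordinal preferences. In \emph{EC}, 2023. arXiv:2305.12119.
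\bibitem{AS} E. Anshelevich and S. Sekar. Blind, greedy, and random: Ordinal approximation algorithms for matching and clustering. arXiv:1512.05504, 2015. Conference version in \emph{AAAI}, 2016.
\bibitem{AS2} E. Anshelevich and S. Sekar. Truthful mechanisms for matching and clustering in an ordinal world. In \emph{WINE}, 2016. arXiv:1610.04069.
\bibitem{AZ} E. Anshelevich and W. Zhu. Tradeoffs between information and ordinal approximation for bipartite matching. arXiv:1707.01608, 2017.
\bibitem{CF} K. Cechl\'arov\'a and T. Fleiner. On a generalization of the stable roommates problem. \emph{ACM Transactions on Algorithms}, 1(1), 2005.
\bibitem{CHHHR} M. Charikar, A. Haqi, J. Hastings, Y. Huang, and P. Ramakrishnan. Sublinear metric distortion for matching. arXiv:2611.05777, 2026.
\bibitem{Csaji} G. Cs\'aji. Extending stable and popular matching algorithms from bipartite to arbitrary instances. arXiv:2409.16173, 2024.
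\bibitem{FKPZ} Y. Faenza, T. Kavitha, V. Powers, and X. Zhang. Popular matchings and limits to tractability. In \emph{SODA}, 2019. arXiv:1805.11473.
\bibitem{HO} A. Haqi and S. Oveis Gharan. On thin perfect matchings up to polylogarithmic factors. arXiv:2606.01330, 2026.
\bibitem{HK} C.-C. Huang and T. Kavitha. Popular matchings in the stable marriage problem. \emph{Information and Computation}, 222, 2013.
\bibitem{Irving} R. W. Irving. An efficient algorithm for the ``stable roommates'' problem. \emph{Journal of Algorithms}, 6(4), 1985.
\bibitem{Kav} T. Kavitha. A size-popularity tradeoff in the stable marriage problem. \emph{SIAM Journal on Computing}, 43(1), 2014.
\bibitem{Rag} P. Raghavan. Probabilistic construction of deterministic algorithms: Approximating packing integer programs. \emph{Journal of Computer and System Sciences}, 37(2), 1988.
\bibitem{Tan} J. J. M. Tan. A necessary and sufficient condition for the existence of a complete stable matching. \emph{Journal of Algorithms}, 12(1), 1991.
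\end{thebibliography}

\appendix
\section{Stable Partitions with Parallel Edges}\label{app:tan}
We prove Theorem~\ref{thm:tan} by the argument of Irving and Tan, phrased in terms of edges. We repeatedly delete edges. Let $U$ be the set of vertices with a remaining edge, and let $f(v)$, $s(v)$ and $\ell(v)$ be the best, second best and worst remaining edges at $v$. We maintain the following invariant.
\begin{quote}
(I) Every deleted edge has an endpoint in $U$ that prefers all of its remaining edges to it.
\end{quote}

\noindent\textbf{First phase.} While some $f(u)=uv$ differs from $\ell(v)$, delete all edges at $v$ that are worse than $f(u)$. The edge $f(u)$ can later be deleted only at $v$, in favor of another edge that is best at its other endpoint. So $v$ stays in $U$, and (I) holds. At the end of the phase:
\begin{quote}
(II) For every $u\in U$, the edge $f(u)$ is worst at its other endpoint.
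\end{quote}
By (II), the map from $u$ to the other endpoint of $f(u)$ is injective, and hence a permutation of $U$. Therefore every $\ell(v)$ is also best at its other endpoint.

\medskip\noindent\textbf{Second phase.} Suppose that some connected component $K$ has a vertex of degree at least three. All degrees in $K$ are at least two, since by (II) and its converse, the edge at a vertex of degree one is a whole component. From $u\in K$, follow $s(u)$ to a vertex $v$, and then follow $\ell(v)$. Iterating leads to a cycle $u_0,\dots,u_{k-1}$, with indices modulo $k$. There are distinct vertices $v_i$ such that $f(u_i)=\ell(v_i)$ and $s(u_i)$ joins $u_i$ to $v_{i+1}$. Note that $s(u_i)\ne\ell(v_{i+1})$, since the latter is best at its other endpoint. Simultaneously delete, at each $v_{i+1}$, all edges worse than $s(u_i)$.

We claim that no $s(u_i)$ is deleted. Such a deletion would happen at $u_i$, and would require $s(u_j)=f(u_i)$ for some $j$. This equality implies that $u_j=v_i$ and that $s(u_j)$ is worst at $u_j$, so $u_j$ has degree two. The edge $s(u_{i-1})$ is incident to $v_i$ and is not worst there, so $s(u_{i-1})=f(u_j)$. Repeating the argument gives $s(u_{j-1})=f(u_{i-1})$, and so on around the cycle. Thus every $u_j$ has degree two, with both edges leading to vertices of the cycle. This contradicts the choice of $K$.

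So each $f(u_i)$ is deleted, and $s(u_i)$ becomes best at $u_i$ and worst at $v_{i+1}$. For every other $u\in U$, the edge $f(u)$ survives and is still worst at its other endpoint. Hence (I) and (II) persist, and we repeat until all degrees are at most two.

Finally, put $e(v)=\ell(v)$. Then $\sigma$ is a permutation of $U$, and (T1) is immediate. Condition (T2) holds for deleted edges by (I). It holds for remaining edges because each is now worst at one of its endpoints. \qed

\section{Odd Number of Agents: Extensions}\label{app:odd}
Lemmas~\ref{lem:exist}--\ref{lem:cover} and inequality \eqref{eq:mu} hold for all $N\ge2$. When $N$ is odd, so is $t$. In Algorithm~\ref{alg:pair}, set aside one odd cycle $C$, use $M_C(x)$, and leave $x$ unmatched. This adds $y(x)\le\mu$ to the bound on $\OPT$, and hence at most $3/N$ to the factor. In Algorithm~\ref{alg:main}, the number of odd cycles outside $I$ is odd, and one of their agents $x$ stays unmatched. The analysis gave no credit for the edges between those agents, so Theorem~\ref{thm:main} is unchanged.

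\end{document}
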